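\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\rm(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bq}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\ag}{\mathfrak a}
\newcommand{\lf}{\mathfrak l}
\newcommand{\ug}{\mathfrak u}
\newcommand{\az}{\mathfrak Z}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fT}{\mathfrak T}
\newcommand{\wO}{\underline{\mathfrak O}}
\newcommand{\wb}{\underline{\beta}}
\newcommand{\cB}{\mathcal B}
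\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\lu}{\mathcal L}
\newcommand{\dpn}{\widetilde{\mathcal B}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tq}{\widetilde q}
\newcommand{\Ub}{\mathbf U}
\newcommand{\pb}{\mathbf p}
\newcommand{\ab}{\mathbf a}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cop}{cop}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[The quantum Frobenius map of a Nichols algebra]{The quantum Frobenius map of a finite-dimensional Nichols algebra of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB_\bq$ be a finite-dimensional Nichols algebra of diagonal type and let $\g_\bq$ be the semisimple Lie algebra attached to its Cartan roots. We embed the Drinfeld double of $\cB_\bq$ in a Hopf algebra of divided powers. Its positive part is the Lusztig algebra $\lu_\bq$, and it has a quantum Frobenius map onto the enveloping algebra of the whole of $\g_\bq$, in a colour version when the braiding requires it. There is no restriction on the rank or the type of $\bq$, and no centrality condition. The construction rests on the Lie algebra of outer twisted derivations of the double, which we determine.
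\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We work over an algebraically closed field $\ku$ of characteristic $0$. Let $Q$ be the free abelian group on $\alpha_1,\dots,\alpha_\theta$. A matrix $\bq=(q_{ij})\in(\ku^\times)^{\theta\times\theta}$ determines a bicharacter $(\alpha,\beta)\mapsto q_{\alpha\beta}$ of $Q$, a braided vector space $V$ of diagonal type and a Nichols algebra $\cB_\bq$. We assume throughout that $\dim\cB_\bq<\infty$; such matrices were classified by Heckenberger \cite{H2}. For a root $\beta$ we put $N_\beta=\ord q_{\beta\beta}$ and $\wb=N_\beta\beta$. Let $\fO$ be the set of Cartan roots, of both signs, and let $\wO=\{\wb:\beta\in\fO\}$.

The Lusztig algebra $\lu_\bq$ \cite{AAR1} is the graded dual of the distinguished pre-Nichols algebra $\dpn_\bq$ \cite{An}. Andruskiewitsch, Angiono and Rossi Bertone \cite{AAR2} showed that it fits in an extension of braided Hopf algebras
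\begin{equation}\label{eq:ext}
\cB_\bq\hookrightarrow\lu_\bq\overset{\iota^*}{\twoheadrightarrow}\az_\bq .
\end{equation}
Under the condition
\begin{equation}\label{eq:cond}
q_{\alpha\beta}^{N_\beta}=1\qquad\text{for all }\alpha,\beta\in\fO,
\end{equation}
$\az_\bq$ is the enveloping algebra of a Lie algebra $\n_\bq$. The main theorem of \cite{AAR2}, proved case by case for $\theta=2$, says that $\n_\bq$ is the positive part of a semisimple Lie algebra $\g_\bq$, possibly $0$. The same authors extended it to all ranks in \cite{AAR3}, again under a centrality condition. The root system of $\g_\bq$ is $\wO$.

\subsection{}
These results involve only the positive part of $\g_\bq$. Their model is Lusztig's sequence $\ug_q(\g)\hookrightarrow \mathcal U_q(\g)\twoheadrightarrow U(\g)$ \cite{L1,L2}, which involves all of $\g$; see \cite{Le1} for roots of unity of arbitrary order. One expects such a sequence for every $\bq$, cf.\ \cite{Le2}.

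Angiono and Vay \cite{AV} recently constructed it when $\bq$ satisfies a centrality condition and lies in a one-parameter family, that is, for Cartan type, super type, $\mathfrak{wk}(4)$ and $\mathfrak{br}(2)$. They present this as a partial answer to the question whether every finite-dimensional Nichols algebra of diagonal type has a quantum group of divided powers. Finkelberg, Travkin, Wan and Yang \cite{FTWY} obtained Frobenius maps for the basic classical Lie superalgebras at roots of unity of any order. Both papers specialize an integral form. This method is not available for the remaining matrices, which do not belong to families \cite{AAY}. We answer the question for all $\bq$.

\subsection{}
Put $\tq_{\alpha\beta}=q_{\alpha\beta}q_{\beta\alpha}$ and
\[
\Lambda_{\max}=\{\mu\in Q:\ q_{\mu\mu}=1\text{ and }\tq_{\mu\alpha}=1\text{ for all }\alpha\in Q\}.
\]
This subgroup has finite index in $Q$ and contains $\wO$. Fix any subgroup $\Lambda$ with $\wO\subseteq\Lambda\subseteq\Lambda_{\max}$. Let $\ug_\bq$ be the Drinfeld double of $\cB_\bq\#\ku Q$, with its usual generators $E_j,F_j,K_\alpha,L_\alpha$, and let
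\[
H=\ug_\bq/(K_\mu-L_\mu:\mu\in\Lambda).
\]
Let $G$ be the group of group-likes of $H$, and let $R\subset H$ be the subalgebra generated by the $E_j$, $F_jL_j^{-1}$ and $K_\alpha L_\alpha^{-1}$. Then $\dim R=|Q/\Lambda|(\dim\cB_\bq)^2$.

The bicharacter is alternating on $\Lambda$, so $\g_\bq$ has a colour form $\g_\bq^c$, obtained by rescaling the bracket as in \S\ref{ss:colour}. If \eqref{eq:cond} holds, then $\g^c_\bq=\g_\bq$. We write $\h_\bq$ for the Cartan subalgebra of $\g_\bq$.

\begin{theorem}\label{th:main}
Assume that $\dim\cB_\bq<\infty$. There is a pointed Hopf algebra $\Ub_\bq$, containing $H$ as a Hopf subalgebra, with the following properties.
\begin{enumerate}
\item There is a surjective map of Hopf algebras $\Fr:\Ub_\bq\to U(\g_\bq^c)\#\ku Q$ such that $\Ub_\bq^{\co\Fr}=R$ and $\ker\Fr=\Ub_\bq(R\cap\ker\eps)$.
\item There are subalgebras $\Ub^+\simeq\lu_\bq$, $\Ub^0\simeq\ku G\ot U(\h_\bq)$ and $\Ub^-\simeq\lu_{\bq^t}$ such that the multiplication $\Ub^+\ot\Ub^0\ot\Ub^-\to\Ub_\bq$ is bijective. On $\Ub^+$ the map $\Fr$ is identified with $\iota^*$. In particular $\az_\bq$ is the enveloping algebra of the positive part of $\g_\bq^c$.
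\item The Lusztig isomorphisms extend to algebra isomorphisms $\Ub_{\rho_i(\bq)}\to\Ub_\bq$ that preserve the coproduct up to a Drinfeld twist.
\item Suppose that $q_{\mu\alpha}=1$ for all $\mu\in\Lambda$, $\alpha\in Q$. Dividing $H$ and $\Ub_\bq$ by the central elements $K_\mu-1$, $\mu\in\Lambda$, gives an exact sequence of Hopf algebras
\[
\overline H\hookrightarrow\overline{\Ub}_\bq\twoheadrightarrow U(\g_\bq),\qquad \dim\overline H=|Q/\Lambda|^2(\dim\cB_\bq)^2 .
\]
\end{enumerate}
\end{theorem}

Part (b) contains the descriptions of $\n_\bq$ in \cite{AAR2,AAR3} and removes their hypothesis. If $q_{\alpha\beta}^{N_\beta}=1$ for all $\alpha\in Q$ and $\beta\in\fO$, then (d) applies with $\Lambda=\Z\wO$. If moreover the $q_{ij}$ are roots of unity, it also applies with $\Lambda=\{\mu: q_{\mu\alpha}=q_{\alpha\mu}=1\text{ for all }\alpha\}$, and then $\overline H$ is finite-dimensional. Among the new cases are the types $\mathfrak{ufo}(12)$, $\mathfrak{ufo}(2)$ and $\g(8,6)$, for which $\g_\bq$ is of type $G_2$, $E_6$ and $E_7$ by the tables of \cite{AAR3}.

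We find $\g_\bq$ among the symmetries of $H$. Let $\ag=\bigoplus_{\mu\in\Lambda}\ag_\mu$ be the colour Lie algebra of twisted derivations of $H$ modulo the inner ones, see \S\ref{ss:tw}. A \emph{twin root} is an element of $\Lambda$ that is the difference of two distinct simple roots of one base of the root system. Let $\fT$ be the set of twin roots.

\begin{theorem}\label{th:out}
The colour Lie algebra $\ag$ is the colour form of a finite-dimensional reductive Lie algebra, with Cartan subalgebra $\h=\Hom(Q,\ku)$ and root system $\wO\sqcup\fT$. The subset $\wO$ is a closed subsystem.
\end{theorem}

Thus $\g_\bq^c\subseteq[\ag,\ag]$, with equality exactly when there are no twin roots. Neither Theorem \ref{th:out} nor parts (a), (c), (d) of Theorem \ref{th:main} use the classification or the defining relations of $\cB_\bq$. Part (b) uses the results of \cite{An} on $\dpn_\bq$.

\subsection{}
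Twisted derivations and their crossed module are due to Davydov \cite{Da}; we need a graded variant. For the usual quantum groups, the derivations induced by divided powers go back to De Concini and Kac \cite{DK}, and they were used in \cite{Ne,DEN} to study autoequivalences of the representation category of $\ug_q(\g)$. We go in the opposite direction, and recover the divided powers from the small algebra.

Section \ref{sec:prel} contains the facts on $H$ that we need. In Section \ref{sec:ext} we attach a Hopf algebra to every graded subalgebra of $\ag$. Theorems \ref{th:out} and \ref{th:main} are proved in Sections \ref{sec:out} and \ref{sec:main}. We write $(n)_q=1+q+\dots+q^{n-1}$, $N_i=N_{\alpha_i}$, $K_i=K_{\alpha_i}$, $L_i=L_{\alpha_i}$ and $Q_+=\sum_i\N_0\alpha_i$.

\section{Preliminaries}\label{sec:prel}

\subsection{Roots and bases}
For $j\ne i$ let
\[
m_{ij}=\min\{n\in\N_0:(n+1)_{q_{ii}}(1-q_{ii}^n\tq_{ij})=0\}.
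\]
The reflection at $i$ replaces $\alpha_i$ by $-\alpha_i$ and $\alpha_j$ by $\alpha_j+m_{ij}\alpha_i$. The matrix of the bicharacter in the new basis of $Q$ is $\rho_i(\bq)$. A \emph{base} is a basis of $Q$ reached from the canonical one by successive reflections, and its elements are the \emph{simple roots}. We keep $Q$, the bicharacter and $\Lambda$ fixed and let the base vary. We use the following facts \cite{H1,CH}.
\begin{itemize}[leftmargin=*]
\item There are finitely many bases, and each has a finite-dimensional Nichols algebra. Their union is the set of roots. Every root $\beta$ has $2\le N_\beta<\infty$, so \emph{no root lies in $\Lambda$}.
\item With respect to any base, every root is positive or negative. The reflection at $i$ changes the sign of $\pm\alpha_i$ and of no other root.
\item The roots in $\Z\alpha_i+\Z\alpha_j$ are the roots of the corresponding $2\times2$ submatrix.
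\end{itemize}
A root $\beta$ is a Cartan root if and only if every $\tq_{\beta\alpha}$ is a power of $q_{\beta\beta}$ \cite[\S2.3]{AAR3}, that is, if and only if $\wb\in\Lambda_{\max}$. If $\tq_{ij}\neq1$, then $m_{ij}\geq1$, and $\tq_{ij}$ is a root of unity because $\alpha_j+m_{ij}\alpha_i$ is a root. This shows that $\Lambda_{\max}$ has finite index.

We call $\mu\in Q$ \emph{mixed} in a base if it has coordinates of both signs. The \emph{height} of $\mu$ is the sum of its coordinates.

\begin{lemma}\label{lem:base}
An additive map $\lambda:Q\to\mathbb R$ that vanishes at no root is positive on some base. If $\mu\in Q$ is not a multiple of a root, then it is mixed in some base.
\end{lemma}

\begin{proof}
If $\lambda(\alpha_i)<0$, the reflection at $i$ lowers by one the number of positive roots at which $\lambda$ is negative. For the second claim, choose $\lambda$ with $\lambda(\mu)=0$.
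\end{proof}

\subsection{Colour Lie algebras}\label{ss:colour}
A \emph{colour Lie algebra} is a $\Lambda$-graded vector space with a graded bracket such that, for $x,y$ of degrees $\mu,\nu$,
\[
[x,y]=-q_{\mu\nu}[y,x],\qquad [[x,y],z]=[x,[y,z]]-q_{\mu\nu}[y,[x,z]].
\]
Since $\Lambda$ is free and $q_{\mu\mu}=1$ on it, there is a bicharacter $\sigma$ of $\Lambda$ with $q_{\mu\nu}=\sigma(\mu,\nu)\sigma(\nu,\mu)^{-1}$. Multiplying the bracket by $\sigma(\mu,\nu)$ turns a $\Lambda$-graded Lie algebra into a colour Lie algebra, its \emph{colour form}. Every colour Lie algebra $\lf$ arises in this way, and the choice of $\sigma$ does not matter up to isomorphism \cite{Sch}. The enveloping algebra $U(\lf)$ is the corresponding twist of an ordinary one. So the PBW theorem holds, and $\lf$ is the space of primitive elements of $U(\lf)$. In the bosonization $U(\lf)\#\ku Q$ we have $K_\alpha x=q_{\alpha\mu}xK_\alpha$ and $\Delta x=x\ot1+K_\mu\ot x$ for $x\in\lf_\mu$.

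\subsection{The double}
We follow the conventions of \cite{H3} and \cite[\S2]{An}. The Hopf algebra $\ug_\bq$ is generated by the $E_j$, the $F_j$ and the group $\{K_\alpha L_\beta\}\simeq Q\times Q$. The $E_j$ satisfy the relations of $\cB_\bq$, the $F_j$ satisfy those of $\cB_{\bq^t}$, and
\begin{gather*}
K_\alpha E_j=q_{\alpha\alpha_j}E_jK_\alpha,\quad L_\alpha E_j=q_{\alpha_j\alpha}^{-1}E_jL_\alpha,\\
K_\alpha F_j=q_{\alpha\alpha_j}^{-1}F_jK_\alpha,\quad L_\alpha F_j=q_{\alpha_j\alpha}F_jL_\alpha,\quad E_jF_k-F_kE_j=\delta_{jk}(K_j-L_j),\\
\Delta E_j=E_j\ot1+K_j\ot E_j,\qquad \Delta F_j=F_j\ot L_j+1\ot F_j .
\end{gather*}
Exchanging $E_j$ with $F_j$ and $K_\alpha$ with $L_\alpha$ defines an isomorphism $\phi:\ug_{\bq^t}\to\ug_\bq^{\cop}$.

The elements $K_\mu L_\mu^{-1}$, $\mu\in\Lambda$, are central. So $H$ has a triangular decomposition $H^+\ot\ku G\ot H^-$, with $H^+=\cB_\bq$ and $H^-\simeq\cB_{\bq^t}$. In $G$ we have
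\begin{equation}\label{eq:G}
K_\alpha=L_\beta\iff\alpha=\beta\in\Lambda;\qquad\text{in particular }K_j\ne L_\beta\text{ for all }j,\beta .
\end{equation}

\begin{definition}
A \emph{bigraded bialgebra} is a bialgebra $A$ that contains $\ku G$ and has an algebra grading $A=\bigoplus_{\ell,r\in Q}A_{\ell,r}$ such that $K_\alpha,L_\alpha\in A_{\alpha,\alpha}$ and, for $x\in A_{\ell,r}$,
\begin{gather*}
\Delta x\in A^{(2)}_{\ell,r}:=\bigoplus_{m\in Q}A_{\ell,m}\ot A_{m,r},\qquad \eps(x)=0\text{ if }\ell\ne r,\\
K_\alpha x=q_{\alpha,\ell-r}\,xK_\alpha,\qquad L_\alpha x=q_{\ell-r,\alpha}^{-1}\,xL_\alpha .
\end{gather*}
The \emph{weight} of $x$ is $\ell-r$. For $\mu\in\Lambda$ and $y\in A_{\mu,0}$ we put $[y,x]=yx-q_{\mu\ell}\,xy$. Note that $[y,G]=0$.
\end{definition}

The Hopf algebra $H$ is bigraded, with $E_j\in H_{\alpha_j,0}$ and $F_j\in H_{0,\alpha_j}$, and $R=\bigoplus_\ell H_{\ell,0}$. It also has a coalgebra grading by $Q_+\times Q_+$, with components $H(\alpha,\beta)=H^+_\alpha\,\ku G\,H^-_{-\beta}$, where the subscripts are weights. The two gradings are compatible.

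An element $x$ is \emph{$(g,g')$-primitive} if $\Delta x=g\ot x+x\ot g'$. Let $\mu\in\Lambda$. A \emph{$\mu$-cocycle} is an element $J\in H\ot H$ such that
\begin{equation}\label{eq:cocycle}
(\Delta\ot\id)J+J\ot1=(\id\ot\Delta)J+K_\mu\ot J .
\end{equation}
Let $\mathsf H^2_\mu$ be the space of $\mu$-cocycles modulo the elements $\Delta u-u\ot1-K_\mu\ot u$, $u\in H$.

\begin{lemma}\label{lem:coh}
Let $\mu\in\Lambda$ and $\gamma\in Q$.
\begin{enumerate}
\item If $0\ne x\in H_{\gamma,0}$ is $(K_\gamma,1)$-primitive, then $\gamma=\alpha_k$ and $x\in\ku E_k$ for some $k$.
\item If $0\ne x\in H_{\mu,\gamma}$ is $(K_\mu,L_\gamma)$-primitive, then $\gamma=\mu+\alpha_k$ and $x\in\ku K_\mu F_k$ for some $k$.
\item If $\mu$ is zero or mixed, then $\mathsf H^2_\mu=0$. If $\mu=n\alpha_i$, then $\dim\mathsf H^2_\mu\le1$, and $\mathsf H^2_\mu=0$ unless $|n|=N_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
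The quotient $C=H/\sum_{g\in G}H(g-1)$ is a connected graded coalgebra. The coalgebra $H$ is the smash coproduct of $C$ and $\ku G$, where $C(\alpha,\beta)$ has $G$-degree $K_\alpha L_\beta^{-1}$. So $H$-comodules are $G$-graded $C$-comodules, and the $d$-th cohomology of the cobar complex of $H$ with coefficients $(g,1)$ is
\[
\bigoplus_{K_\alpha L_\beta^{-1}=g}\Ext^d_{C^*}(\ku,\ku)_{(\alpha,\beta)} .
\]
By the triangular decomposition, $C^*$ is the tensor product of two subalgebras, dual to the coalgebras $H^+$ and $H^-$, whose homogeneous elements commute up to nonzero scalars. Both subalgebras are generated in height one, because a Nichols algebra has no primitive elements of greater height. Thus $C^*$ has generators in the degrees $(\alpha_k,0)$ and $(0,\alpha_k)$, and defining relations in nonzero degrees of the forms $(\alpha,0)$, $(0,\beta)$ and $(\alpha_j,\alpha_k)$. The only relations needed in the degrees $(n\alpha_i,0)$ and $(0,n\alpha_i)$ are the $N_i$-th powers of the generators. Recall that $\Ext^1$ and $\Ext^2$ are dual to the spaces of minimal generators and minimal relations.

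For $d=1$ we find that every $(g,g')$-primitive element is a linear combination of $g-g'$, of $g'E_k$ with $g=g'K_k$, and of $gF_k$ with $g'=gL_k$. Comparing weights and using \eqref{eq:G}, we get (a) and (b). For $d=2$ and $g=K_\mu$, the sum runs over $\alpha-\beta=\mu$ with $\beta\in\Lambda$. This excludes the degrees $(\alpha_j,\alpha_k)$, and (c) follows.
\end{proof}

\subsection{Lusztig isomorphisms}\label{ss:lusztig}
Fix $i$, and abbreviate $E,F,K,L,N,q$ for $E_i,F_i,K_i,L_i,N_i,q_{ii}$. Put $a=K^{-1}E$ and $b=FL^{-1}$. For $j\neq i$ put $m=m_{ij}<N$, $\gamma=\alpha_j+m\alpha_i$ and
\[
X_0=E_j,\qquad X_{k+1}=EX_k-KX_kK^{-1}E,\qquad X_k=0\text{ for }k<0 .
\]
We recall from \cite{H3}, see also \cite[\S2]{An}, that $X_{m+1}=0$, that the $X_kE^l$ with $0\le k\le m$ and $0\le l<N$ are linearly independent, and that
\begin{equation}\label{eq:X}
\begin{gathered}
X_kF-FX_k\in\ku LX_{k-1},\\
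\Delta X_m\in X_m\ot1+K_\gamma\ot X_m+\sum_{s=1}^m\ku\,a^sK_\gamma\ot X_{m-s}.
\end{gathered}
\end{equation}
Let $\ug'$ be the double attached to the base reflected at $i$, with generators $E'_j,F'_j$ and quotient $H'$. By \cite[\S6]{H3} there is an algebra isomorphism $T:\ug'\to\ug_\bq$ that fixes all $K_\alpha$ and $L_\alpha$, and such that
\[
T(E_i')=b,\qquad T(F_i')=a,\qquad T(E_j')=X_m,\qquad T(F_j')\in\ku^\times\phi(X_m).
\]
In the last formula $X_m$ is taken for $\bq^t$. Hence $T$ induces an isomorphism of bigraded algebras $H'\to H$. Let $\Delta'=(T\ot T)\Delta T^{-1}$ and
\[
\ex(x)=\sum_{n=0}^{N-1}\frac{x^n}{(n)_{q^{-1}}!},\qquad \Theta=\ex(a\ot b).
\]
Then $\Theta$ is an invertible element of $H^{(2)}_{0,0}$, since $a^N=b^N=0$. The next result is the analogue of a formula of Lusztig \cite[\S37.3]{L2}.

\begin{proposition}\label{prop:twist}
We have $\Delta'=\Theta^{-1}\Delta(-)\Theta$, and $\Theta$ is a normalized twist:
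\[
(\Delta\ot\id)(\Theta)\,(\Theta\ot1)=(\id\ot\Delta)(\Theta)\,(1\ot\Theta).
\]
\end{proposition}

\begin{proof}
We check that $\Delta(x)\Theta=\Theta\Delta'(x)$ on generators of $\ug_\bq$. This is clear for the group-likes. The map $\phi\ot\phi$ followed by the flip takes $a\ot b$ to $a\ot b$, so the cases $x=b,\phi(X_m)$ follow from the cases $x=a,X_m$. The defining relations give
\begin{equation}\label{eq:ab}
\begin{gathered}
ab^n-b^na=(n)_{q^{-1}}\,(b^{n-1}L^{-1}-K^{-1}b^{n-1}),\\
aX_k-X_ka=K^{-1}X_{k+1}.
\end{gathered}
\end{equation}
We have $\Delta a=a\ot K^{-1}+1\ot a$ and $\Delta'a=a\ot L^{-1}+1\ot a$. The first formula in \eqref{eq:ab} and $a^N=0$ yield
\[
(1\ot a)\Theta-\Theta(1\ot a)=\Theta(a\ot L^{-1})-(a\ot K^{-1})\Theta,
\]
which is the case $x=a$.

Next, $\Delta'X_m=X_m\ot1+K_\gamma\ot X_m$. Let $Y=\Delta(X_m)\Theta-\Theta\Delta'(X_m)$. Since $a$ commutes with $X_m$, the terms $X_m\ot 1$ cancel, and \eqref{eq:X} gives
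\[
Y=\sum_{n=1}^{N-1}a^nK_\gamma\ot Y_n,\qquad Y_n\in\sum_{l=0}^n\ku\,X_{m-n+l}\,b^l .
\]
For the same reason, and by the previous case, $\Delta(a)Y=Y\Delta'(a)$. Suppose that $Y\ne0$, and let $n$ be minimal with $Y_n\neq0$. Comparing the coefficients of $a^nK_\gamma$, we see that $aY_n=Y_na$. Write $Y_n=\sum_lc_lX_{m-n+l}b^l$, the sum being over those $l$ with $m-n+l\geq0$, and expand $aY_n-Y_na$ by \eqref{eq:ab}. In the triangular decomposition, the terms without $K^{-1}$ are
\[
c_l\,(l)_{q^{-1}}X_{m-n+l}\,b^{l-1}L^{-1}.
\]
So $c_l=0$ for $l\ge1$. What remains is $c_0K^{-1}X_{m-n+1}=0$, so $Y_n=0$, a contradiction.

For the twist equation put $t_1=a\ot b\ot1$, $t_2=a\ot L^{-1}\ot b$ and $t_3=1\ot a\ot b$. Then $t_2t_1=q^{-1}t_1t_2$ and $t_3t_2=q^{-1}t_2t_3$, and all monomials of degree $N$ in $t_1,t_2$, or in $t_2,t_3$, vanish. By the first part, the left side is
\[
(\Theta\ot1)\,(\Delta'\ot\id)(\Theta)=\ex(t_1)\ex(t_2+t_3).
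\]
The right side is $\ex(t_1+t_2)\ex(t_3)$. By the quantum binomial formula both equal $\ex(t_1)\ex(t_2)\ex(t_3)$.
\end{proof}

\section{Extensions by twisted derivations}\label{sec:ext}

\subsection{Twisted derivations}\label{ss:tw}
The following definitions, up to and including the bracket \eqref{eq:bracket}, make sense for any bigraded bialgebra in place of $H$.

\begin{definition}
A \emph{twisted derivation} of $H$ of degree $\mu\in\Lambda$ is a pair $p=(D,J)$, where $D:H\to H$ is linear and $J\in H^{(2)}_{\mu,0}$ is a $\mu$-cocycle killed by $\eps\ot\id$ and $\id\ot\eps$, such that $D(G)=0$ and, for $x\in H_{\ell,r}$ and $x'\in H$,
\begin{gather}
D(x)\in H_{\ell+\mu,r},\qquad D(xx')=D(x)x'+q_{\mu\ell}\,xD(x'),\label{eq:T1}\\
\Delta D(x)=D^{(2)}\Delta(x)+J\Delta(x)-q_{\mu\ell}\,\Delta(x)J .\label{eq:T2}
\end{gather}
Here $D^{(2)}(x\ot x')=D(x)\ot x'+K_\mu x\ot D(x')$. We write $P_\mu$ for the space of these pairs, and $P=\bigoplus_{\mu\in\Lambda}P_\mu$.
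\end{definition}

Applying $\eps\ot\eps$ to \eqref{eq:T2} shows that $\eps D=0$.

Let $A$ be a bigraded bialgebra containing $H$. For $y\in A_{\mu,0}$, $\mu\in\Lambda$, put
\[
\widehat y=y\ot1+K_\mu\ot y,\qquad D_y=[y,-],\qquad J_y=\Delta y-\widehat y .
\]
We say that $y$ is \emph{admissible} if $\eps(y)=0$, $D_y(H)\subseteq H$ and $J_y\in H\ot H$. In this case
\begin{equation}\label{eq:hat}
\widehat y\,w-q_{\mu\ell}\,w\,\widehat y=D_y^{(2)}(w),\qquad w\in H^{(2)}_{\ell,r},
\end{equation}
and therefore $\pb(y):=(D_y,J_y)$ is a twisted derivation. Let $y'$ be admissible of degree $\nu$, and write $\pb(y)=(D,J)$, $\pb(y')=(D',J')$. Since $\tq_{\mu\nu}=1$, we have $\widehat y\,\widehat{y'}-q_{\mu\nu}\widehat{y'}\,\widehat y=\widehat{[y,y']}$. Hence $[y,y']$ is admissible, and $\pb([y,y'])$ is the pair
\begin{equation}\label{eq:bracket}
\big(DD'-q_{\mu\nu}D'D,\ \ D^{(2)}J'-q_{\mu\nu}D'^{(2)}J+JJ'-q_{\mu\nu}J'J\big).
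\end{equation}

Conversely, for a graded subspace $P'\subseteq P$, let $\cF(P')=H\ot T(P')$ be the algebra generated by $H$ and $P'$ with the relations $px=q_{\mu\ell}\,xp+D(x)$, where $p=(D,J)\in P'_\mu$ and $x\in H_{\ell,r}$. Give $p$ the bidegree $(\mu,0)$ and put $\Delta p=\widehat p+J$, $\eps(p)=0$. By \eqref{eq:T2}, \eqref{eq:hat} and \eqref{eq:cocycle}, this makes $\cF(P')$ a bigraded bialgebra, in which $p$ is admissible and $\pb(p)=p$. So $\pb$ maps the colour Lie algebra of admissible elements of $\cF(P)$ onto $P$. It follows that \eqref{eq:bracket} is a colour Lie bracket on $P$, which we denote by $[\,,\,]_P$.

The elements of $I_\mu=H_{\mu,0}\cap\ker\eps$ are admissible. Put $I=\bigoplus_{\mu\in\Lambda}I_\mu$. By Lemma \ref{lem:coh}(a), the map $u\mapsto J_u$ is injective on $I_\mu$. The \emph{inner} twisted derivations $\pb(I)$ form an ideal of $P$, because $[p,\pb(u)]_P=\pb(Du)$ for $p=(D,J)$. We define
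\[
\ag=P/\pb(I).
\]

\subsection{The Hopf algebra of a subalgebra of $\ag$}
Let $\lf$ be a graded subalgebra of $\ag$ and let $P_\lf$ be its preimage in $P$. Let $\Ub(\lf)$ be the quotient of $\cF(P_\lf)$ by the ideal generated by the elements
\begin{equation}\label{eq:rels}
pp'-q_{\mu\nu}p'p-[p,p']_P\qquad\text{and}\qquad n_u=\pb(u)-u,
\end{equation}
for $p,p'\in P_\lf$ of degrees $\mu,\nu$ and homogeneous $u\in I$. Lift an ordered homogeneous basis of $\lf$ to $P_\lf$, and write $p^\ab$ for the ordered monomials in the lifts. The class of $p$ in $\lf$ is denoted by $\overline p$.

\begin{proposition}\label{prop:U}
$\Ub(\lf)$ is a bigraded pointed Hopf algebra containing $H$, and the $p^\ab$ form a basis of it both as a left and as a right $H$-module. The assignments
\[
E_j,F_j\mapsto0,\qquad K_\alpha,L_\alpha\mapsto K_\alpha,\qquad p\mapsto\overline p
\]
define a surjective Hopf algebra map $\Fr:\Ub(\lf)\to U(\lf)\#\ku Q$, with $\Ub(\lf)^{\co\Fr}=R$ and $\ker\Fr=\Ub(\lf)(R\cap\ker\eps)$.
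\end{proposition}

\begin{proof}
The elements \eqref{eq:rels} are admissible and are killed by $\pb$. That is, they are skew-primitive, and they commute up to nonzero scalars with the bihomogeneous elements of $H$. So they generate a bi-ideal, and the quotient by the first family alone is $H\ot U(P_\lf)$. In this quotient $[p,n_u]=n_{Du}$ for $p=(D,J)$. Hence the $n_u$ span a colour Lie algebra, and the left ideal that they generate is two-sided.

Choose an ordered homogeneous basis of $I$, and let $n^{\mathbf b}$ be the ordered monomials in the corresponding $n_u$. By the PBW theorem for $P_\lf$ and induction on the length of monomials, the products $p^\ab n^{\mathbf b}$ form a basis of the left $H$-module $H\ot U(P_\lf)$. Those with $\mathbf b\ne0$ span the left ideal above. So the $p^\ab$ form a basis of $\Ub(\lf)$ as a left $H$-module.

Filter $\Ub(\lf)$ by the length of monomials. In the associated graded algebra the lifts commute, up to nonzero scalars, with each other and with the bihomogeneous elements of $H$. So the $p^\ab$ are also a right basis. The bialgebra $\Ub(\lf)$ is generated by the subcoalgebra $H+P_\lf$, whose coradical is $\ku G$. Hence it is pointed with group of group-likes $G$, and it has an antipode.

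On $H_{\ell,r}$ the map $\Fr$ is $x\mapsto\eps(x)K_\ell$. It kills $I$ and the image of every $D$, and $\Fr\ot\Fr$ kills every $J$. So $\Fr$ is a well-defined surjective bialgebra map. The decomposition $\Ub(\lf)=\bigoplus_{\ab,r}p^\ab K_rR$ gives its kernel. Finally, the algebra map $(\id\ot\Fr)\Delta$ sends $x\in H_{\ell,r}$ to $x\ot K_r$, and $p\in P_\mu$ to $p\ot1+K_\mu\ot\overline p$. If $\sum x_\ab p^\ab$ involves monomials of maximal length $d>0$, then its image has a nonzero component of length $d$ in the second factor. So the coinvariants lie in $H$, and there they are $\bigoplus_\ell H_{\ell,0}=R$.
\end{proof}

\subsection{Symmetries}
For a bigraded bialgebra $A\supseteq H$, let $A^\Theta$ be $A$ with the coproduct $\Theta^{-1}\Delta(-)\Theta$. Let $H^t$ be the analogue of $H$ for $\bq^t$.

\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item The map $T$ induces a graded isomorphism $P(H')\to P(H)$ that matches the inner twisted derivations. Thus $\ag$ does not depend on the base. If $\lf'$ corresponds to $\lf$, then $T$ extends to an isomorphism of Hopf algebras $\Ub(\lf')\to\Ub(\lf)^\Theta$.
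\item The map $\phi$ induces bijections $P_\mu(H^t)\to P_{-\mu}(H)$, $p\mapsto p^*$, that match the inner twisted derivations and preserve brackets up to nonzero scalars. If $\lf^t$ corresponds to $\lf$, then $\phi$ extends to an isomorphism $\Ub(\lf^t)\to\Ub(\lf)^{\cop}$ with $p\mapsto p^*K_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Proposition \ref{prop:twist}, $A^\Theta$ is a bigraded bialgebra that contains $H^\Theta\simeq H'$. If $y\in A$ is admissible, then \eqref{eq:hat} gives
\[
\Theta^{-1}\Delta(y)\Theta=\widehat y+\Theta^{-1}\big(D_y^{(2)}(\Theta)+J_y\Theta\big),
\]
so $y$ is admissible in $A^\Theta$. Taking $A=\cF(P)$, we obtain a map $P(H)\to P(H^\Theta)$ that preserves degrees, brackets and inner elements. The twist $\Theta^{-1}$ of $H^\Theta$ gives its inverse. Now take $A=\Ub(\lf)$. The relations \eqref{eq:rels} of $\Ub(\lf')$ hold in $A^\Theta$, and the resulting map is bijective by Proposition \ref{prop:U}.

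(b) Let $A\supseteq H^t$ be bigraded for $\bq^t$. If we identify $(H^t)^{\cop}$ with $H$ by $\phi$ and swap the two degrees, then $A^{\cop}$ is bigraded for $\bq$. Let $y\in A$ be admissible of degree $\mu$. In $A^{\cop}$ it has bidegree $(0,\mu)$, and for $x\in H_{\ell,r}$ we have
\[
yx-q_{r\mu}\,xy\in H,\qquad \Delta^{\cop}y-1\ot y-y\ot K_\mu\in H\ot H .
\]
It follows that $y^*=yK_\mu^{-1}$ is admissible of degree $-\mu$ in $A^{\cop}$. If $y'$ has degree $\nu$, then $[y^*,y'^*]=q_{\mu\nu}[y,y']^*$. The same construction with $\bq$ and $\bq^t$ exchanged is inverse to this one. We conclude as in (a).
\end{proof}

\section{Proof of Theorem \ref{th:out}}\label{sec:out}

The plan is as follows. We first bound $\dim\ag_\mu$ when $\mu$ is zero, mixed or a multiple of a simple root. We then show that the bounds are attained and that each nonzero $\ag_\mu$ with $\mu\ne0$ lies in a copy of $\mathfrak{sl}_2$. Every $\mu$ is of one of these three kinds in a suitable base, so Lemma \ref{lem:sym} finishes the computation.

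\subsection{Upper bounds}
For $h\in\h=\Hom(Q,\ku)$, let $D_h$ act on the elements of weight $\gamma$ by the scalar $h(\gamma)$. Then $p_h=(D_h,0)\in P_0$, and $[p_h,p]_P=h(\mu)p$ for $p\in P_\mu$.

\begin{lemma}\label{lem:bound}
Let $\mu\in\Lambda$.
\begin{enumerate}
\item The map $h\mapsto p_h$ induces an isomorphism $\h\simeq\ag_0$.
\item If $\mu$ is mixed, then $\dim\ag_\mu\le1$, and $\ag_\mu=0$ unless $\mu=\alpha_k-\alpha_j$ for some $j,k$.
\item If $\mu=n\alpha_i\ne0$, then $\dim\ag_\mu\le1$, and $\ag_\mu=0$ unless $|n|=N_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $\ag_\mu\to\mathsf H^2_\mu$ that sends $(D,J)$ to the class of $J$. Suppose that $J=\Delta u-u\ot1-K_\mu\ot u$ with $u\in H$. Projecting on $H^{(2)}_{\mu,0}$, we may assume that $u\in H_{\mu,0}$, and applying $\eps\ot\eps$ gives $u\in I_\mu$. So the kernel of the map consists of the classes of the pairs $(D,0)$. Such a pair is inner only if it is zero, since $u\mapsto J_u$ is injective.

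Let $(D,0)\in P_\mu$. By \eqref{eq:T2}, $D(E_j)$ is $(K_{\mu+\alpha_j},1)$-primitive and $D(F_k)$ is $(K_\mu,L_k)$-primitive. By Lemma \ref{lem:coh}(a),(b), the only possible nonzero values of $D$ on the generators are
\[
D(E_j)=cE_k,\qquad D(F_k)=c'K_\mu F_j,\qquad\text{where }\mu=\alpha_k-\alpha_j .
\]
Applying $D$ to $E_jF_k-F_kE_j=\delta_{jk}(K_j-L_j)$ and using $K_\mu=L_\mu$, we get
\begin{equation}\label{eq:cc}
(c+c')(K_k-L_k)=0 ,
\end{equation}
so $c'=-c$. Hence the kernel is $\h$ if $\mu=0$, has dimension at most $1$ if $\mu=\alpha_k-\alpha_j\neq0$, and is zero otherwise. Now apply Lemma \ref{lem:coh}(c).
\end{proof}

\subsection{Construction of twisted derivations}
Let $\cS=T^c(V)$ be the quantum shuffle algebra. It is a $Q_+$-graded braided Hopf algebra with space of primitive elements $V$, and $\cB_\bq$ is its subalgebra generated by $V$. For $x\in\cS$, let $\partial_j^K(x)\ot E_j$ and $E_j\ot\partial_j^L(x)$ be the components of the braided coproduct $\underline\Delta x$ in $\cS\ot E_j$ and $E_j\ot\cS$. The construction of the double in \cite[\S4]{H3} applies equally to $\cS$. It gives a bigraded bialgebra
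\[
\mathcal D=\cS\ot\ku G\ot\ku\langle F_1,\dots,F_\theta\rangle,\qquad xF_j-F_jx=\partial_j^K(x)K_j-L_j\partial_j^L(x),
\]
in which the $F_j$ generate a free algebra. Indeed, the right side is a derivation of $x$, and the relation is compatible with $\Delta$ by the coassociativity of $\cS$.

Let $\tH=\cB_\bq\ot\ku G\ot\ku\langle F_1,\dots,F_\theta\rangle$, a sub-bialgebra of $\mathcal D$. The kernel of the projection $\pi:\tH\to H$ is generated by the ideal $\cJ\subset\ku\langle F_1,\dots,F_\theta\rangle$ of relations of $\cB_{\bq^t}$.

\begin{lemma}\label{lem:descent}
Every twisted derivation $(D,J)$ of $\tH$ descends to $H$.
\end{lemma}

\begin{proof}
Let $\mu$ be its degree. We show that $\pi D(w)=0$ for $w\in\cJ$ of weight $-\beta$, by induction on the height of $\beta$. Let $\cJ'$ be the span of the elements of $\cJ$ of smaller height. Then $\pi$ and $\pi D$ vanish on $\cJ'\ku G$. Moreover
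\[
\Delta w\in w\ot L_\beta+1\ot w+\cJ'\ku G\ot\tH+\tH\ot\cJ'\ku G,\qquad E_kw-wE_k\in\cJ'\ku G .
\]
By the first formula and \eqref{eq:T2}, $\pi D(w)\in H_{\mu,\beta}$ is $(K_\mu,L_\beta)$-primitive. By Lemma \ref{lem:coh}(b), $\pi D(w)=cK_\mu F_k$ for some $k$ and $c\in\ku$. Applying $\pi D$ to the second formula and using $\pi(w)=0$, we get
\[
0=q_{\mu\alpha_k}E_k\,\pi D(w)-\pi D(w)E_k=cK_\mu(K_k-L_k).
\]
Hence $c=0$.
\end{proof}

Let $0\ne\mu\in\Lambda\cap Q_+$, so that $\mu$ has height at least $2$. Let $\cY_\mu$ be the space of all $y\in\cS_\mu$ such that
\begin{equation}\label{eq:Y}
\underline\Delta y-y\ot1-1\ot y\in\cB_\bq\ot\cB_\bq\qquad\text{and}\qquad[y,E_j]\in\cB_\bq\text{ for all }j .
\end{equation}
These elements of $\mathcal D$ are admissible relative to $\tH$, and $\cY=\bigoplus_\mu\cY_\mu$ is closed under brackets. By Lemma \ref{lem:descent} we obtain a map of colour Lie algebras $\pb:\cY\to P$. On $\cB_\bq\cap\cY_\mu$ it agrees with the map $\pb$ defined on $I$.

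\begin{lemma}\label{lem:Y}
\begin{enumerate}
\item If $y\in\cY_\mu$ and $\pb(y)$ is inner, then $y\in\cB_\bq$.
\item If $y\in\cS_\mu$ satisfies the first condition in \eqref{eq:Y}, then $w=[y,E_j]$ satisfies it too.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pb(y)=\pb(u)$ with $u\in I_\mu$. The map $u\mapsto J_u$ is injective and respects the coalgebra grading of $H$, and $J_u=J_y$ has total degree $(\mu,0)$. So $u\in H(\mu,0)$. Then $y-u$ is a skew-primitive element of height at least $2$ in $\cS\#\ku G$, hence it is zero.

(b) Expand $\underline\Delta w=\underline\Delta y\,\underline\Delta E_j-q_{\mu\alpha_j}\underline\Delta E_j\,\underline\Delta y$. The only terms that may lie outside $\cB_\bq\ot\cB_\bq$ are $w\ot1$, $1\ot w$, $(1-\tq_{\mu\alpha_j})\,y\ot E_j$ and $(q_{\mu\alpha_j}-q_{\mu\alpha_j})E_j\ot y$. The last two are zero.
\end{proof}

\begin{lemma}\label{lem:sl2}
Let $\mu\in\Lambda$ be of the form $N_i\alpha_i$, or of the form $\alpha_k-\alpha_j$ with $k\ne j$. Then there are $e\in P_\mu$, $f\in P_{-\mu}$ and $h\in\h$ such that $[e,f]_P-p_h$ is inner and $h(\mu)\neq0$.
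\end{lemma}

\begin{proof}
\emph{Case $\mu=\alpha_k-\alpha_j$.} Put $D(E_j)=E_k$ and $D(F_k)=-K_\mu F_j$, and let $D$ vanish on the other generators. We first extend $D$ by \eqref{eq:T1} to the double without Nichols relations. The relations involving $G$ are respected because $\tq_{\mu\alpha}=1$ for all $\alpha$. The relation between $E_j$ and $F_k$ is respected by the computation leading to \eqref{eq:cc}, and the other mixed relations are respected trivially. Formula \eqref{eq:T2} holds with $J=0$ on the generators, hence everywhere.

The map $D$ preserves $T(V)$ and the height. If $w$ were a relation of $\cB_\bq$ of minimal height with $D(w)\neq0$ in $\cB_\bq$, then $D(w)$ would be a primitive element of $\cB_\bq$ of height at least $2$. So $(D,0)$ descends to $\tH$, and by Lemma \ref{lem:descent} it defines $e\in P_\mu$. Exchanging $j$ and $k$ gives $f$. Then $[e,f]_P=p_h$ with $h(\alpha_k)=1$ and $h(\alpha_j)=-1$.

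\smallskip
\emph{Case $\mu=N_i\alpha_i$.} We use the abbreviations of \S\ref{ss:lusztig}. The space $\cS_\mu$ is spanned by one element $y$, which we normalize by $\partial_i^K(y)=\partial_i^L(y)=E^{N-1}$. It satisfies the first condition in \eqref{eq:Y}, and $[y,E]=0$.

Let $j\ne i$ and $w=[y,E_j]$. View $\cS$ as the graded dual of a tensor algebra, so that $\cB_\bq$ is the annihilator of the ideal of Nichols relations. By Lemma \ref{lem:Y}(b), $w$ annihilates every relation that is a consequence of relations of smaller height. To get $w\in\cB_\bq$, it suffices to see that every relation of degree $N\alpha_i+\alpha_j$ is such a consequence. In this degree the tensor algebra has the basis $X_kE^{N-k}$, $0\le k\le N$. The elements with $1\le k\le m_{ij}$ are linearly independent in the Nichols algebra. The others are $E_jE^N$, the $X_kE^{N-k}$ with $m_{ij}<k<N$, and $X_N\in\ku E^NE_j+\ku E_jE^N$. All of these are consequences of $E^N=0$ and of $X_k=0$, $m_{ij}<k<N$. Therefore $y\in\cY_\mu$.

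Let $e=\pb(y)=(D_e,J_e)$. Let $f=(D_f,J_f)$ be obtained from the analogous element for $\bq^t$ by Lemma \ref{lem:sym}(b). Then
\begin{align*}
D_e(E)&=0,& D_e(F)&=E^{N-1}K-LE^{N-1},\\
D_f(F)&=0,& D_f(E)&=(F^{N-1}L-KF^{N-1})K^{-N},
\end{align*}
and $J_e,J_f\in H_i\ot H_i$, where $H_i=\ku[E]\,\ku G\,\ku[F]$. By Lemma \ref{lem:bound}(a), $[e,f]_P=p_h+\pb(u)$ with $h\in\h$ and $u\in I_0$. By \eqref{eq:bracket}, $J_u\in H_i\ot H_i$. Since $u\mapsto J_u$ is injective and respects the coalgebra grading, $u\in H_i$.

To compute $h(\mu)$ we use the $H_i$-module with basis $v_0,\dots,v_N$ given by
\begin{gather*}
K_\alpha v_k=q_{\alpha\alpha_i}^{-k}v_k,\qquad L_\alpha v_k=q_{\alpha_i\alpha}^{k}v_k,\\
Ev_k=(q^{1-k}-1)v_{k-1},\qquad Fv_k=(k+1)_q\,v_{k+1},
\end{gather*}
where $v_{-1}=v_{N+1}=0$. Note that $Ev_1=0=Fv_{N-1}$. Hence $D_e(F)$ sends $v_N$ to a nonzero multiple of $v_1=Fv_0$ and kills the other $v_k$. Likewise $D_f(E)$ sends $v_0$ to a nonzero multiple of $Ev_N$ and kills the other $v_k$.

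So there are $c,c'\in\ku^\times$ with the following property. Let $\mathsf e$ and $\mathsf f$ be the operators with $\mathsf ev_N=cv_0$ and $\mathsf fv_0=c'v_N$ that kill the other basis vectors. Then the commutators with $\mathsf e$ and $\mathsf f$ realize $D_e$ and $D_f$ on $E,F,K,L$. The algebra generated by $E,F,K^{\pm1},L^{\pm1}$ is stable under $D_e$ and $D_f$, which are ordinary derivations there. Similarly $D_h$ is realized by $\mathsf hv_k=-k\,h(\alpha_i)v_k$. Therefore the diagonal operator
\[
\mathsf e\mathsf f-\mathsf f\mathsf e-\mathsf h-u
\]
commutes with $E$ and $F$. It is a scalar, because $Fv_k\ne0$ for $k\le N-2$ and $Ev_N\ne0$.

Now $u$ is a linear combination of elements $E^ngF^n$, with $1\le n<N$ and $g\in G$, and of elements $K_\alpha L_\alpha^{-1}-1$. All of them kill $v_0$ and $v_N$. Evaluating the scalar on these two vectors, we find $cc'=-cc'+N h(\alpha_i)$. Hence $h(\mu)=2cc'\ne0$.
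\end{proof}

\subsection{End of the proof}
Let $0\ne\mu\in\Lambda$. By Lemma \ref{lem:sym}(a) we may compute $\ag_\mu$ in any base. If $\mu$ is a multiple of a root, choose a base in which it is a positive multiple of a simple root. Otherwise choose, by Lemma \ref{lem:base}, a base in which it is mixed. Recall that a root $\beta$ is a Cartan root exactly when $\wb\in\Lambda$. Lemmas \ref{lem:bound} and \ref{lem:sl2} then show that
\[
\ag=\h\oplus\bigoplus_{\mu\in\wO\sqcup\fT}\ag_\mu,\qquad\dim\ag_\mu=1,\qquad[[\ag_\mu,\ag_{-\mu}],\ag_\mu]\neq0 .
\]
The union is disjoint because a multiple of a root is never mixed. It is finite because there are finitely many bases.

Consider the ordinary Lie algebra whose colour form is $\ag$. In it $\h$ acts on $\ag_\mu$ with weight $\mu$, and each $\ag_\mu$, $\mu\ne0$, lies in a copy of $\mathfrak{sl}_2$. The radical is $\h$-stable and contains no such $\ag_\mu$. So it lies in $\h$, and being an ideal it is central. Thus the Lie algebra is reductive, with Cartan subalgebra $\h$ and root system $\wO\sqcup\fT$.

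It remains to show that $\wO$ is closed. Suppose that $\mu=\wb+\underline\gamma\in\fT$ with $\beta,\gamma\in\fO$. Then $\beta$ and $\gamma$ span a plane $W$. Choose an additive map $\lambda_0:Q\to\mathbb R$ that vanishes on $W$ and at no root outside $W$, and another one $\lambda_1$ that vanishes at $\mu$ and at no root. For small $t>0$, Lemma \ref{lem:base} gives a base on which $\lambda_0+t\lambda_1$ is positive and $\lambda_0$ is nonnegative. Then $\beta$ and $\gamma$ are combinations of the simple roots killed by $\lambda_0$. So $W$ is spanned by two simple roots $\alpha_j,\alpha_k$, and $\mu$ is mixed in this base. Since $\ag_\mu\ne0$, Lemma \ref{lem:bound}(b) gives $\mu=\pm(\alpha_k-\alpha_j)$.

As $\mu\in\Lambda_{\max}$, we have $\tq_{jk}=q_{jj}^2=q_{kk}^2=q_{jj}q_{kk}$, so $q_{jj}=q_{kk}$. The corresponding $2\times2$ submatrix is therefore of Cartan type, and reflections do not change its Dynkin diagram. Hence $q_{\delta\delta}=q_{jj}$ for every root $\delta\in W$, and $\mu=N_j(\beta+\gamma)$. This is impossible, since $N_j\ge2$ does not divide $\alpha_k-\alpha_j$. \qed

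\begin{remark}
Twin roots do occur. Take $\Lambda=\Lambda_{\max}$. If $\bq$ is of Cartan type $A_2$ at a primitive third root of unity, then $\fT$ consists of $\pm(\alpha_1-\alpha_2)$, $\pm(2\alpha_1+\alpha_2)$ and $\pm(\alpha_1+2\alpha_2)$, and $\ag$ is of type $G_2$. If $q_{ij}=-1$ for all $i,j$, then $\wO=\{\pm2\alpha_i\}$ and $\fT=\{\pm\alpha_i\pm\alpha_j:i\ne j\}$, and $\ag$ is of type $C_\theta$. In such cases Proposition \ref{prop:U} with $\lf=[\ag,\ag]$ gives a Frobenius map with a target larger than the one in Theorem \ref{th:main}.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

By Theorem \ref{th:out}, the spaces $\ag_{\wb}$, $\beta\in\fO$, generate a subalgebra
\[
\g_\bq^c=\h_\bq\oplus\bigoplus_{\beta\in\fO}\ag_{\wb},\qquad\h_\bq\subseteq\h,
\]
which is the colour form of the semisimple Lie algebra with root system $\wO$. We define
\[
\Ub_\bq=\Ub(\g^c_\bq).
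\]
Part (a) is Proposition \ref{prop:U}, and part (c) is Lemma \ref{lem:sym}(a).

\subsection{The exact sequence}
Under the hypothesis of (d), the $K_\mu$, $\mu\in\Lambda$, are central in $\Ub_\bq$, and the target of $\Fr$ is $U(\g_\bq)\ot\ku Q$. The quotient $\overline\Ub_\bq$ is free over $\overline H$, on both sides, with basis the $p^\ab$. The map $(\id\ot\eps)\Fr$ factors through $\overline\Ub_\bq$ and sends $p^\ab x$ to $\eps(x)\overline p^{\,\ab}$ for $x\in\overline H$. So its kernel is $\overline\Ub_\bq(\overline H\cap\ker\eps)$. The argument at the end of the proof of Proposition \ref{prop:U} shows that its algebra of coinvariants is $\overline H$. This proves (d).

\subsection{The positive part}
Let $\fO_+$ be the set of positive Cartan roots. We use the following results of \cite[\S\S3,4]{An} and \cite[\S2.1, Proposition 3.2]{AAR2}, none of which requires \eqref{eq:cond}.
\begin{itemize}[leftmargin=*]
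\item The algebra $\dpn_\bq$ has a PBW basis of ordered monomials in root vectors $x_\beta$. The exponent of $x_\beta$ is arbitrary if $\beta\in\fO_+$, and is less than $N_\beta$ otherwise.
\item The elements $z_\beta=x_\beta^{N_\beta}$, $\beta\in\fO_+$, commute with all homogeneous elements up to nonzero scalars. They generate the kernel of $\dpn_\bq\to\cB_\bq$ as an ideal.
\item The graded dual $\lu_\bq$ is a Hopf subalgebra of $\cS$, in which $\cB_\bq$ is the annihilator of this kernel. In \eqref{eq:ext} we have $\lu_\bq^{\co\iota^*}=\cB_\bq$ and $\ker\iota^*=\lu_\bq(\cB_\bq\cap\ker\eps)$.
\end{itemize}

For $\beta\in\fO_+$, let $y_\beta\in\lu_\bq$ be the functional that takes the value $1$ at $z_\beta$ and vanishes on the other PBW monomials. Then $y_\beta\notin\cB_\bq$. It vanishes on $z_\gamma x$ whenever $\gamma\in\fO_+$ and $x$ has positive degree. Hence $y_\beta$ satisfies the first condition in \eqref{eq:Y}. By Lemma \ref{lem:Y}(b), so does $w=[y_\beta,E_j]$. Since $\iota^*(w)=0$, it follows that $w\in\lu_\bq^{\co\iota^*}=\cB_\bq$. Thus $y_\beta\in\cY_{\wb}$, and by Lemma \ref{lem:Y}(a) the class of $p_\beta:=\pb(y_\beta)$ spans $\ag_{\wb}$.

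Let $\beta,\gamma\in\fO_+$. By Theorem \ref{th:out}, $[p_\beta,p_\gamma]_P-c\,p_\delta$ is inner for some $c\in\ku$, where $\underline\delta=\wb+\underline\gamma$; the term $c\,p_\delta$ is omitted if there is no such $\delta\in\fO_+$. By Lemma \ref{lem:Y}(a), $u=[y_\beta,y_\gamma]-c\,y_\delta$ lies in $\cB_\bq$. So in $\Ub_\bq$ we have
\begin{equation}\label{eq:plus}
[p_\beta,p_\gamma]=c\,p_\delta+u,\qquad[p_\beta,x]=[y_\beta,x]\quad\text{for }x\in\cB_\bq .
\end{equation}
Let $\Ub^+$ be the subalgebra generated by $\cB_\bq$ and the $p_\beta$, $\beta\in\fO_+$. By \eqref{eq:plus} and Proposition \ref{prop:U}, it is free over $\cB_\bq$ on the ordered monomials in the $p_\beta$, and \eqref{eq:plus} are defining relations for it over $\cB_\bq$. Hence there is a graded algebra map
\[
\psi:\Ub^+\to\lu_\bq,\qquad\psi|_{\cB_\bq}=\id,\qquad\psi(p_\beta)=y_\beta .
\]
Since $p_\beta$ and $y_\beta$ have the same cocycle $J$, the algebra $\Ub^+$ is a connected graded braided bialgebra, and $\psi$ preserves coproducts.

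If $\psi$ were not injective, its kernel would contain a nonzero homogeneous primitive element $w$. Then $\Fr(w)$ is primitive in $U(\g_\bq^c)$, so it is either $0$ or $c\,\overline p_\beta$, where $w$ has degree $\wb$. We put $c=0$ in the first case. The element $w-c\,p_\beta$ is $\Fr$-coinvariant, so it lies in $H\cap\Ub^+=\cB_\bq$. As $\psi(w)=0$ and $y_\beta\notin\cB_\bq$, we get $c=0$, and then $w=0$. So $\psi$ is injective.

Both $\Ub^+$ and $\lu_\bq$ have the Hilbert series of $\cB_\bq$ multiplied by $\prod_{\beta\in\fO_+}(1-t^{\wb})^{-1}$. Hence $\psi$ is bijective. The map $\Fr$ sends $\Ub^+$ onto the enveloping algebra of the positive part of $\g^c_\bq$, with kernel $\Ub^+(\cB_\bq\cap\ker\eps)$. Under $\psi$ this kernel is $\ker\iota^*$, so the restriction of $\Fr$ to $\Ub^+$ is identified with $\iota^*$.

\subsection{The triangular decomposition}
The matrices $\bq$ and $\bq^t$ have the same roots and the same Cartan roots. By Lemma \ref{lem:sym}(b), $\phi$ extends to an isomorphism $\Ub_{\bq^t}\to\Ub_\bq^{\cop}$. Let $\Ub^-\simeq\lu_{\bq^t}$ be the image of the positive part of $\Ub_{\bq^t}$. It is free over $H^-$ on the ordered monomials in the elements $p_{-\beta}K_{\wb}$, $\beta\in\fO_+$, where $p_{-\beta}\in P$ lifts a generator of $\ag_{-\wb}$. Let $\Ub^0$ be the subalgebra generated by $G$ and the commuting primitive elements $p_h$, $h\in\h_\bq$. By Proposition \ref{prop:U}, $\Ub^0\simeq\ku G\ot U(\h_\bq)$.

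Filter $\Ub_\bq$ by the length of monomials, as in the proof of Proposition \ref{prop:U}. The associated graded algebra is free over $H$ on the ordered monomials in the $p_\beta$, the $p_{-\beta}$ and a basis of $\h_\bq$. In it these generators commute, up to nonzero scalars, with each other and with the bihomogeneous elements of $H$. Since $H=H^+\ot\ku G\ot H^-$, the multiplication $\Ub^+\ot\Ub^0\ot\Ub^-\to\Ub_\bq$ is bijective on the associated graded spaces, and hence it is bijective. This proves (b). \qed

\end{document}
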